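\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}

\title{Type and cotype of Fra\"iss\'e Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every stable Fra\"iss\'e Banach space of nontrivial type is near Hilbert, and that it is isomorphic to a Hilbert space if it attains its cotype. This is a partial solution to a problem of Ferenczi, Lopez-Abad, Mbombo and Todorcevic. Without stability, we prove that the cotype index of a Fra\"iss\'e space of nontrivial type is never $4,6,8,\dots$. We also prove that a Fra\"iss\'e space contains a $1$-complemented copy of $L_p$ for at most one finite $p$, which answers a question of Ferenczi and Lopez-Abad.
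\end{abstract}

\tableofcontents

\section{Introduction}

Consider two almost isometric embeddings of one finite-dimensional space into a Banach space $X$. If $X$ is a Hilbert space, a rotation carries the first embedding close to the second. The same happens in the Gurarii space. Ferenczi, Lopez-Abad, Mbombo and Todorcevic~\cite{FLMT} call spaces with this property \emph{Fra\"iss\'e}, and they prove that $L_p=L_p[0,1]$ is Fra\"iss\'e for finite $p\ne4,6,8,\dots$. No other separable infinite-dimensional examples are known; see \cite[Problem~2.9]{FLMT} and, for a recent account, \cite{dRF}.

In the Hilbert and Gurarii spaces the accuracy required of the embeddings does not depend on the dimension. Such spaces are called \emph{stable Fra\"iss\'e}. (The term is unrelated to stability in the sense of Krivine and Maurey.) Problem~2.6 of~\cite{FLMT} asks whether these two are the only separable ones. The Gurarii space is the only separable Fra\"iss\'e space without finite cotype~\cite{FLMT}, so the problem is to recognize the Hilbert space among the remaining ones.

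Write $p(X)$ for the supremum of the types of $X$ and $q(X)$ for the infimum of its cotypes. The space is \emph{near Hilbert} if $p(X)=q(X)=2$, and it \emph{attains its cotype} if it has cotype $q(X)$. Our main result, Theorem~\ref{main}, says that a stable Fra\"iss\'e space with $p(X)>1$ is near Hilbert, and that it is isomorphic to a Hilbert space once it has weak cotype~$2$. In particular, this is so whenever it attains its cotype.

This falls short of a complete solution of Problem~2.6. We do not treat spaces of finite cotype with $p(X)=1$. We do not exclude near Hilbert spaces failing weak cotype~$2$. Finally, our conclusion is isomorphic rather than isometric.

Two further results hold without stability. Ferenczi and Lopez-Abad proved that a Fra\"iss\'e space with a $C^\infty$ bump function is isomorphic to a Hilbert space \cite[Theorem~4.11]{FL}, which rules out renormings of $L_4,L_6,\dots$. Theorem~\ref{even} rules out every space of nontrivial type with $q(X)\in\{4,6,\dots\}$, with no smoothness assumption. The same authors ask, after \cite[Proposition~4.10]{FL}, whether a Fra\"iss\'e space must contain a $1$-complemented copy of some $L_p$, and whether it contains at most one such $L_p$. Theorem~\ref{unique} answers the second question affirmatively.

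The use of projection constants to distinguish isometric subspaces of $L_q$, for even $q$, is due to Randrianantoanina~\cite{Ran}; it was applied to homogeneity in~\cite{FLMT}. We combine this idea with tensor powers. Badly complemented Euclidean subspaces of $\ell_p^n$, $p<2$, go back to \cite{BDGJN,FLM}. For the remaining exponents we use a different argument: we amalgamate many copies of $\ell_q^n$ along independent random Euclidean sections, and show that type and cotype give incompatible estimates in the amalgam. A conclusion of the same shape as ours, for spaces with a uniform extension property for operators, was obtained by Castillo and Plichko~\cite{CP}.

Section~\ref{prelim} fixes the definitions and lists the facts we quote. Section~\ref{cotype} contains the two obstructions concerning cotype. In Section~\ref{appl} we deduce the main theorem and discuss $1$-complemented copies of $L_p$.

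\section{Fra\"iss\'e spaces}\label{prelim}

All spaces are real, and $X$ is always an infinite-dimensional Banach space. Its group of surjective linear isometries is $\Iso(X)$. We write $|\cdot|$ for the Euclidean norm, $r'$ for the exponent conjugate to $r$, and $\gamma$ for a standard Gaussian variable. The space $L_q^n$ is $\R^n$ with the norm $(\frac1n\sum_i|x_i|^q)^{1/q}$; it is isometric to $\ell_q^n$.

\subsection{Embeddings and left inverses}

A linear map $S$ is a \emph{$\delta$-embedding} if
$$(1+\delta)^{-1}\|x\|\le\|Sx\|\le(1+\delta)\|x\|$$
for all $x$. The space $X$ is \emph{Fra\"iss\'e} if for every $k$ and every $\eps>0$ there is $\delta>0$ such that each $k$-dimensional subspace $E\subseteq X$ satisfies:
\begin{enumerate}
\item[(F)] For all $\delta$-embeddings $S,T\colon E\to X$ there is $g\in\Iso(X)$ with $\|gS-T\|\le\eps$.
\end{enumerate}
It is \emph{stable Fra\"iss\'e} if $\delta$ can be chosen independently of $k$. Taking $k=1$, we see that every $\Iso(X)$-orbit in the unit sphere of a Fra\"iss\'e space is dense in the sphere.

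\begin{lm}\label{abstract}
In both definitions one may let $E$ range over all $k$-dimensional normed spaces.
\end{lm}

\begin{proof}
Let $\delta_0$ correspond to $\eps/2$, and take $\delta\le1$ with $(1+\delta)^2\le1+\delta_0$. Given $\delta$-embeddings $S,T\colon E\to X$, apply (F) to the inclusion of $S(E)$ and the $\delta_0$-embedding $TS^{-1}$. Then compose with $S$, whose norm is at most $2$.
\end{proof}

A \emph{left inverse} of $S\colon E\to X$ is an operator $R\colon X\to E$ with $RS=\id_E$.

\begin{lm}\label{transfer}
Let $S,T\colon E\to X$ and $g\in\Iso(X)$. If $S$ has a left inverse of norm at most $\Lambda$ and $\|gS-T\|\le1/(2\Lambda)$, then $T$ has a left inverse of norm at most $2\Lambda$.
\end{lm}

\begin{proof}
Let $R$ be the given left inverse. Then $\|Rg^{-1}T-\id_E\|\le1/2$, so $(Rg^{-1}T)^{-1}Rg^{-1}$ is as required.
\end{proof}

\subsection{Facts from the local theory}

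We say that $\ell_q$ is \emph{finitely representable} in $X$ if there is a $\delta$-embedding $\ell_q^n\to X$ for all $n$ and all $\delta>0$. We shall use the following results; a general reference for the first four is~\cite{MS}.

\begin{enumerate}
\item[(L1)] Both $\ell_{p(X)}$ and $\ell_{q(X)}$ are finitely representable in $X$ (Maurey and Pisier~\cite{MP}).

\item[(L2)] If $p(X)>1$, then $q(X)<\infty$, and $X^*$ has type $r'$ whenever $X$ has cotype $r$ (Pisier~\cite{PisK}).

\item[(L3)] If $p(X)>1$, there is a constant $C$ such that for all $k$ and $\delta>0$ some $\delta$-embedding $\ell_2^k\to X$ has a left inverse of norm at most $C$. This combines the theorem of Figiel and Tomczak-Jaegermann~\cite{FT} with \cite{PisK} and Dvoretzky's theorem.

\item[(L4)] For all $K,\delta>0$ there is $c>0$ such that every $n$-dimensional space with cotype~$2$ constant at most $K$ admits a $\delta$-embedding of $\ell_2^k$ for some $k\ge cn$ (Figiel, Lindenstrauss and Milman~\cite{FLM}). This applies to $\ell_p^n$ with $1\le p\le2$, and to spaces $K$-isomorphic to $\ell_2^n$.
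\end{enumerate}

The space $X$ has \emph{weak cotype $2$} if there are $K,\theta>0$ such that each finite-dimensional $E\subseteq X$ has a subspace $F$ with $\dim F\ge\theta\dim E$ that is $K$-isomorphic to a Euclidean space. By (L4), cotype~$2$ implies weak cotype~$2$. If $F$ can moreover be chosen $K$-complemented in $X$, then $X$ is a \emph{weak Hilbert} space; see \cite[Chapter~12]{PisBook}.

\begin{enumerate}
\item[(L5)] A weak Hilbert space $X$ is reflexive. Moreover, there is $K$ such that for each $n$, some closed finite-codimensional subspace of $X$ has all its $n$-dimensional subspaces $K$-isomorphic to $\ell_2^n$ (Johnson; see \cite[Chapter~14]{PisBook}).
\end{enumerate}

We also need Rudelson's inequality~\cite{Rud}, in the form given in \cite[Theorem~5.48]{Ver}.

\begin{enumerate}
\item[(L6)] Let $\Psi$ be an $L\times L$ random matrix, $L\ge2$, whose rows $\xi_i$ are independent and have a common second moment matrix $\Sigma$. Then, for an absolute constant $C_0$,
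$$\bigl(\Ex\|\Psi\|^2\bigr)^{1/2}\le\sqrt{L\|\Sigma\|}+C_0\Bigl(\log L\cdot\Ex\max_i|\xi_i|^2\Bigr)^{1/2}.$$
\end{enumerate}
Here the norms of $\Psi$ and $\Sigma$ are Euclidean operator norms.

\section{Restrictions on the cotype}\label{cotype}

\subsection{Even exponents}

We start by showing that in a Fra\"iss\'e space the copies of $\ell_{q(X)}^N$ are complemented with constants growing more slowly than any power of $N$.

\begin{lm}\label{slow}
Let $X$ be Fra\"iss\'e with $p(X)>1$, and let $q=q(X)<r<\infty$. There is a constant $C_r$ such that for all $N$ and $\delta>0$ some $\delta$-embedding $\ell_q^N\to X$ has a left inverse of norm at most $C_rN^{1/q-1/r}$.
\end{lm}

\begin{proof}
We may assume that $\delta\le1$ and that $\delta$ works in Lemma~\ref{abstract} for the dimension $N$ and $\eps=1/(4N)$. By (L1) there is a $\delta$-embedding $S\colon\ell_q^N\to X$. For $s\in\{-1,1\}^N$ let $D_s$ be the corresponding diagonal isometry of $\ell_q^N$, and choose $g_s\in\Iso(X)$ with
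$$\|g_sS-SD_s\|\le1/(4N).$$
By the Hahn--Banach theorem there are $f_i\in X^*$ with $\|f_i\|\le2$ and $f_i(Se_j)=\delta_{ij}$. Averaging over $s$, put
$$h_i=\Ex_s\,s_i\,g_s^*f_i.$$
Then $|h_i(Se_j)-\delta_{ij}|\le1/(2N)$. Hence the operator $R\colon X\to\ell_q^N$ given by $Rx=(h_i(x))_i$ satisfies $\|RS-\id\|\le1/2$.

By (L2), $X^*$ has type $r'$, say with constant $\tau$. For $t\in\R^N$ we get
$$\Bigl\|\sum_it_ih_i\Bigr\|\le\Ex_s\Bigl\|\sum_is_it_if_i\Bigr\|\le2\tau\|t\|_{r'}\le2\tau N^{1/q-1/r}\|t\|_{q'}.$$
Thus $\|R\|\le2\tau N^{1/q-1/r}$, and $(RS)^{-1}R$ is the required left inverse, with $C_r=4\tau$.
\end{proof}

Since these constants need not be bounded, we need isometric subspaces whose projection constants differ by a power of the dimension. Tensor powers of regular polygons provide them.

\begin{lm}\label{polygons}
Let $q\ge4$ be an even integer. There are integers $m,n$ and numbers $\lambda_m>\lambda_n>0$ with the following property. For every $s\ge1$ there are a finite-dimensional space $E_s$ and isometric embeddings
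$$U_s\colon E_s\to L_q^{m^s},\qquad W_s\colon E_s\to L_q^{n^s}$$
such that every left inverse of $U_s$ has norm at least $\lambda_m^s$, while $W_s$ has a left inverse of norm $\lambda_n^s$.
\end{lm}

\begin{proof}
Let $E_s$ be the space of $s$-linear forms on $\R^2$, with the norm of $L_q((S^1)^s)$ for the normalized measure. For an integer $m>q/2$ put
$$\theta_j=(\cos(\pi j/m),\sin(\pi j/m)),\qquad 0\le j<m.$$
On the circle, a homogeneous polynomial of degree $q$ is a trigonometric polynomial with frequencies among $0,\pm2,\dots,\pm q$. Its mean over the points $\theta_j$ therefore equals its mean over the circle. Applying this in each variable, we see that restriction to the grid $\{\theta_j\}^s$ is an isometric embedding
$$A_m^{\otimes s}\colon E_s\to L_q^{m^s},\qquad\text{where } A_mx=(\langle x,\theta_j\rangle)_j .$$

The orthogonal projection of $L_q^m$ onto the range of $A_m$ is
$$P_my=A_m\Bigl(\frac2m\sum_jy_j\theta_j\Bigr).$$
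Let $c_q$ be the norm of the cosine in $L_q(S^1)$. Then $\|A_mx\|=c_q|x|$, so by duality
$$\lambda_m:=\|P_m\|=2c_q\Bigl(\max_t\varphi_m(t)\Bigr)^{1/q'},\qquad
\varphi_m(t)=\frac1m\sum_j\bigl|\cos(t-\pi j/m)\bigr|^{q'}.$$
Fubini's theorem gives $\|P_m^{\otimes s}\|\le\lambda_m^s$, and elementary tensors give equality.

We claim that $P_m^{\otimes s}$ has the least norm among all projections onto its range. Consider the isometry
$$(y_0,\dots,y_{m-1})\mapsto(y_1,\dots,y_{m-1},-y_0)$$
of $L_q^m$. Its complex eigenvectors $(e^{i\pi kj/m})_j$, with $k$ odd modulo $2m$, are orthogonal and have distinct eigenvalues. Those with $k=\pm1$ span the complexified range of $A_m$. Let this isometry act in each of the $s$ factors separately. We obtain a finite abelian group of isometries whose joint eigenspaces are one-dimensional. Averaging any projection onto the range of $A_m^{\otimes s}$ over this group gives a projection onto the same range, of no larger norm, which is diagonal in the joint eigenbasis. That projection is $P_m^{\otimes s}$, proving the claim.

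Consequently the least norm of a left inverse of $A_m^{\otimes s}$ is $\lambda_m^s$. It remains to find $m,n>q/2$ with $\lambda_m>\lambda_n$. Every $\varphi_m$ has the same mean $\mu$, namely that of $|\cos|^{q'}$. The function $\varphi_m$ is not constant: since $1<q'<2$, exactly one of its summands fails to be twice differentiable at $\pi/2$. Hence $\max\varphi_m>\mu$. On the other hand, $\varphi_n\to\mu$ uniformly as $n\to\infty$. So we may fix any $m>q/2$ and take $n$ large.
\end{proof}

\begin{tw}\label{even}
If $X$ is a Fra\"iss\'e space with $p(X)>1$, then $q(X)\notin\{4,6,8,\dots\}$.
\end{tw}

\begin{proof}
Suppose $q=q(X)\ge4$ is even, and take the data of Lemma~\ref{polygons}. Choose $r>q$ so close to $q$ that
$$\beta:=\lambda_n\,n^{1/q-1/r}<\lambda_m.$$
Fix $s$ and put $\Lambda=C_r\beta^s$. Let $\delta\le1$ work in Lemma~\ref{abstract} for the dimension of $E_s$ and $\eps=1/(2\Lambda)$.

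By Lemma~\ref{slow} there is a $\delta$-embedding $S\colon L_q^{n^s}\to X$ such that $SW_s$ has a left inverse of norm at most $\Lambda$. By (L1) there is a $\delta$-embedding $T\colon L_q^{m^s}\to X$. Both $SW_s$ and $TU_s$ are $\delta$-embeddings of $E_s$. By Lemmas~\ref{abstract} and~\ref{transfer}, $TU_s$ has a left inverse $R$ of norm at most $2\Lambda$. Then $RT$ is a left inverse of $U_s$, and so
$$\lambda_m^s\le4C_r\beta^s.$$
This is false for large $s$.
\end{proof}

\subsection{Amalgamating random sections}

For the other exponents we use stability. The mechanism is as follows. Place many copies of $L_q^n$ in $X$ so that independent random Euclidean sections of them nearly coincide. In each copy, a vector of the section can be shortened by subtracting a polynomial function of its coordinates. By convexity, it is also shortened by the average of these corrections over all the copies. These averages are therefore not small. Yet, if the polynomial has high degree, their random sums show more cancellation than the cotype allows.

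\begin{tw}\label{noneven}
Let $X$ be a stable Fra\"iss\'e space of type $p$ and cotype $r<\infty$, where $1/p-1/r<1/2$. If $2<q<\infty$ and $q$ is not an even integer, then $\ell_q$ is not finitely representable in $X$.
\end{tw}

\begin{proof}
Suppose that $\ell_q$ is finitely representable in $X$.

\smallskip
\emph{Choice of constants.}
By the assumption on $p$ and $r$, there are $\eta>0$ and an integer $B\ge1$ such that
\begin{equation}\label{expo}
B\Bigl(1-\frac1p\Bigr)>(B+1)\Bigl(\frac12+\eta-\frac1r\Bigr).
\end{equation}
Put $a=\lceil q\rceil$ and $\sigma=\|\gamma\|_q\ge1$.

The function $J(x)=|x|^{q-1}\sgn x$ is square integrable for the Gaussian measure and is not a polynomial. Hence infinitely many of its Hermite coefficients are nonzero. Choose a degree $d\ge3a(B+1)$ with a nonzero coefficient. Let $\psi$ be the Hermite polynomial of degree $d$, normalized so that
$$\Ex\psi(\gamma)^2=1\qquad\text{and}\qquad\Ex J(\gamma)\psi(\gamma)>0.$$
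Recall that $\Ex\psi(\gamma)\psi(\gamma')=\rho^d$ when $\gamma,\gamma'$ are jointly Gaussian standard variables with correlation $\rho$.

The derivative of $t\mapsto\Ex|\gamma-t\psi(\gamma)|^q$ at $0$ is $-q\,\Ex J(\gamma)\psi(\gamma)<0$. So we can fix $t>0$ and $c\in(0,1/10)$ with
\begin{equation}\label{shorter}
\|\gamma-t\psi(\gamma)\|_q\le(1-6c)\sigma.
\end{equation}
By stability, some $\delta\in(0,c)$ works in Lemma~\ref{abstract} for $\eps=c$ in all dimensions. Fix $\delta_1>0$ with $(1+\delta_1)^2\le1+\delta$.

Now let $k$ be large, and put
$$n=k^a,\qquad M=n^B,\qquad L=Mn=n^{B+1}.$$
None of the constants chosen so far depends on $k$, and neither will the constants $c_1,c_2,C_1,C_2$ below.

\smallskip
\emph{The random sections.}
There are unit vectors $h_1,\dots,h_L\in\ell_2^k$ with
$$|\langle h_l,h_{l'}\rangle|\le k^{-1/3}\qquad(l\ne l').$$
Indeed, two independent normalized random sign vectors violate this inequality with probability at most $2\exp(-k^{1/3}/2)$, and $L$ is polynomial in $k$. Fix such vectors.

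Let $G_{ji}$, for $j\le M$ and $i\le n$, be independent standard Gaussian vectors in $\R^k$. Define operators $A_j\colon\ell_2^k\to L_q^n$ and vectors $w_{jl}\in L_q^n$ by
$$A_jh=\sigma^{-1}\bigl(\langle G_{ji},h\rangle\bigr)_{i\le n},\qquad
w_{jl}=\sigma^{-1}\bigl(\psi(\langle G_{ji},h_l\rangle)\bigr)_{i\le n}.$$
Let $\Psi$ be the $L\times L$ matrix whose entry in row $(j,i)$ and column $l$ is $\psi(\langle G_{ji},h_l\rangle)$. We claim that, for large $k$, the following hold simultaneously with positive probability:
\begin{enumerate}
\item[(a)] every $A_j$ is a $\delta_1$-embedding;
\item[(b)] $\dfrac1{ML}\sum_{j,l}\|A_jh_l-tw_{jl}\|\le1-5c$;
\item[(c)] $\|\Psi\|\le L^{1/2+\eta}$.
\end{enumerate}

For a fixed unit vector $h$, the variable $\|A_jh\|$ is an $n^{-1/q}$-Lipschitz function of a standard Gaussian vector in $\R^n$, and its mean tends to $1$ as $n\to\infty$. Since $n^{2/q}\ge k^2$, Gaussian concentration gives, for fixed $\tau\in(0,1)$ and large $k$,
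$$\mathbb P\bigl(\,\bigl|\|A_jh\|-1\bigr|>2\tau\bigr)\le2\exp(-\tau^2k^2/2).$$
Take $\tau$ small in terms of $\delta_1$, and use a union bound over $j\le M$ and over a $\tau$-net of the sphere with at most $(3/\tau)^k$ points. This shows that the probability of (a) tends to $1$.

By \eqref{shorter} and Jensen's inequality, the left side of (b) has expectation at most $1-6c$. By Markov's inequality, (b) holds with probability at least $c$.

The rows of $\Psi$ are independent, with second moment matrix $\Sigma=(\langle h_l,h_{l'}\rangle^d)_{l,l'}$. By the choice of $d$,
$$\|\Sigma\|\le1+Lk^{-d/3}\le2.$$
Fix $s>\max(1,1/\eta)$. For the rows $\xi_1,\dots,\xi_L$, Minkowski's inequality gives
$$\Ex\max_i|\xi_i|^2\le\bigl(L\,\Ex|\xi_1|^{2s}\bigr)^{1/s}\le L^{1+1/s}\|\psi(\gamma)\|_{2s}^2.$$
So (L6) yields $\Ex\|\Psi\|^2=O(L^{1+\eta}\log L)$, and the probability of (c) tends to $1$. This proves the claim. From now on we fix an outcome satisfying (a)--(c).

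\smallskip
\emph{The amalgam.}
Take a $\delta_1$-embedding $S\colon L_q^n\to X$. By (a), each $SA_j$ is a $\delta$-embedding of $\ell_2^k$. Hence there are $g_j\in\Iso(X)$ such that the operators $T_j=g_jS$ satisfy
$$\|T_jA_j-SA_1\|\le c\qquad\text{and}\qquad\|T_j\|\le1+c.$$
Put
$$x_l=SA_1h_l,\qquad V_l=\frac1M\sum_{j\le M}T_jw_{jl}.$$
Then $\|x_l\|\ge1-c$, while
$$\|x_l-tV_l\|\le c+\frac{1+c}M\sum_{j\le M}\|A_jh_l-tw_{jl}\|.$$
By (b), the average of the right side over $l$ is at most $c+(1+c)(1-5c)\le1-3c$. Therefore
$$\frac1L\sum_{l\le L}\|V_l\|\ge\frac{2c}t .$$

\smallskip
\emph{The two estimates.}
Let $\Gamma=(\gamma_l)_{l\le L}$ be a new standard Gaussian vector. Gaussian averages dominate Rademacher averages up to an absolute constant, so cotype $r$ gives
\begin{equation}\label{lower}
\Ex\Bigl\|\sum_l\gamma_lV_l\Bigr\|\ge c_1\Bigl(\sum_l\|V_l\|^r\Bigr)^{1/r}\ge c_2L^{1/r}.
\end{equation}

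For the upper estimate, identify $\R^L$ with $(\R^n)^M$ and define $\Theta\colon\R^L\to X$ by $\Theta(y_1,\dots,y_M)=\sum_jT_jy_j$. Then
$$\sum_l\gamma_lV_l=\frac1{\sigma M}\,\Theta\Psi\Gamma .$$
A square matrix of norm at most $1$ is a convex combination of orthogonal matrices. Since $\Gamma$ is rotation invariant, it follows that
$$\Ex\|\Theta\Psi\Gamma\|\le\|\Psi\|\;\Ex\|\Theta\Gamma\|.$$
Write $\Gamma=(\Gamma_1,\dots,\Gamma_M)$ with $\Gamma_j\in\R^n$. The vectors $T_j\Gamma_j$ are independent and symmetric, and $\Ex\|T_j\Gamma_j\|^p\le(2\sigma)^p$. Type $p$ therefore gives $\Ex\|\Theta\Gamma\|\le C_1M^{1/p}$. Together with (c), we obtain
\begin{equation}\label{upper}
\Ex\Bigl\|\sum_l\gamma_lV_l\Bigr\|\le C_2\,L^{1/2+\eta}M^{1/p-1}.
\end{equation}
Since $M=n^B$ and $L=n^{B+1}$, the estimates \eqref{lower} and \eqref{upper} contradict \eqref{expo} when $k$ is large.
\end{proof}

\section{Applications}\label{appl}

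\subsection{Stable Fra\"iss\'e spaces}

Stability lets us pass from the single well-complemented Euclidean subspace supplied by (L3) to all almost Euclidean subspaces.

\begin{lm}\label{euclid}
Let $X$ be stable Fra\"iss\'e with $p(X)>1$. There are $\delta\in(0,1]$ and $C$ such that, for every $k$, every $\delta$-embedding $\ell_2^k\to X$ has a left inverse of norm at most $C$.
\end{lm}

\begin{proof}
Let $\Lambda$ be the constant in (L3), and let $\delta\le1$ work in Lemma~\ref{abstract} for $\eps=1/(2\Lambda)$ in all dimensions. Lemma~\ref{transfer} gives the statement with $C=2\Lambda$.
\end{proof}

\begin{prop}\label{type}
If $X$ is stable Fra\"iss\'e and $p(X)>1$, then $p(X)=2$.
\end{prop}

\begin{proof}
Suppose $p=p(X)<2$. Take $\delta,C$ from Lemma~\ref{euclid}, and $\delta_1>0$ with $(1+\delta_1)^2\le1+\delta$. By (L4) and (L1), for every $n$ there are $\delta_1$-embeddings $u\colon\ell_2^k\to\ell_p^n$ and $S\colon\ell_p^n\to X$, where $k\ge cn$ and $c>0$ does not depend on $n$. Composing $S$ with a left inverse of $Su$, we get $v\colon\ell_p^n\to\ell_2^k$ with $vu=\id$ and $\|v\|\le2C$.

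Let $a_1,\dots,a_n\in\R^k$ be the rows of $u$, and let $G$ be a standard Gaussian vector in $\R^k$. Then
$$\|\gamma\|_p^p\sum_i|a_i|^p=\Ex\|uG\|_p^p\le2^pk^{p/2}.$$
By H\"older's inequality,
$$k=\operatorname{tr}(uv)=\sum_i\langle a_i,ve_i\rangle\le2C\sum_i|a_i|\le\frac{4C}{\|\gamma\|_p}\,n^{1/p'}\sqrt k .$$
Since $k\ge cn$ and $p'>2$, this is false for large $n$.
\end{proof}

The next lemma moves a finite-dimensional subspace almost into any subspace of finite codimension. Its proof is the usual weak mixing argument with the invariant mean on weakly almost periodic functions.

\begin{lm}\label{mixing}
Let $X$ be a reflexive Fra\"iss\'e space that is not isometric to a Hilbert space. For all $x_1,\dots,x_n\in X$ and $f_1,\dots,f_m\in X^*$,
$$\inf_{g\in\Iso(X)}\sum_{i,j}f_i(gx_j)^2=0.$$
\end{lm}

\begin{proof}
Regard $\Iso(X)$ as a discrete group. Its weakly almost periodic functions form an algebra, which carries a two-sided invariant mean $\mathfrak m$ by the theorem of Ryll-Nardzewski; see \cite[\S3.1]{Green}. Since $X$ is reflexive, this algebra contains the functions $g\mapsto f(gx)$.

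Fix $f\in X^*$. The formula
$$b(x,y)=\mathfrak m_g\bigl(f(gx)f(gy)\bigr)$$
defines a bounded, positive semidefinite, $\Iso(X)$-invariant bilinear form. Orbits are dense in the unit sphere, so $b(x,x)=c\|x\|^2$ for some $c\ge0$. As $X$ is not isometric to a Hilbert space, $c=0$. Thus the nonnegative function in the statement has mean zero, and its infimum is zero.
\end{proof}

\begin{tw}\label{main}
Let $X$ be a stable Fra\"iss\'e space with $p(X)>1$. Then $p(X)=q(X)=2$. If moreover $X$ has weak cotype~$2$, then $X$ is isomorphic to a Hilbert space.
\end{tw}

\begin{proof}
By Proposition~\ref{type}, $p(X)=2$. By (L2), $X$ has some finite cotype $r$, and we can choose a type $p<2$ with $1/p-1/r<1/2$. By (L1) and Theorem~\ref{noneven}, $q(X)$ is an even integer. By Theorem~\ref{even}, it equals $2$.

Assume now that $X$ has weak cotype~$2$, and take $\delta,C$ from Lemma~\ref{euclid}. By (L4), each finite-dimensional $E\subseteq X$ contains the range of a $\delta$-embedding of $\ell_2^k$, where $k$ is at least a fixed proportion of $\dim E$. This range is $2C$-complemented in $X$. Hence $X$ is a weak Hilbert space. In particular it is reflexive, and we may assume that Lemma~\ref{mixing} applies, since otherwise $X$ is a Hilbert space already.

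Let $K$ be the constant in (L5), and let $F\subseteq X$ have dimension $n$. Write the finite-codimensional subspace given by (L5) as $Y=\bigcap_{i\le m}\ker f_i$, with the $f_i$ linearly independent. Choose $z_i\in X$ with $f_i(z_j)=\delta_{ij}$, and put
$$Qx=x-\sum_if_i(x)z_i\in Y.$$
By Lemma~\ref{mixing}, applied to a basis of $F$, there is $g\in\Iso(X)$ with $\|Qgx-gx\|\le\|x\|/3$ for all $x\in F$. Then $F$ is $2$-isomorphic to a subspace of $Y$, and so $2K$-isomorphic to $\ell_2^n$.

Thus the finite-dimensional subspaces of $X$ are uniformly Euclidean. Taking a limit of the corresponding Euclidean norms along an ultrafilter gives an equivalent Hilbertian norm on $X$.
\end{proof}

Type and cotype are isomorphic invariants, so the theorem is also a statement about renormings.

\begin{wn}
Let $X$ have nontrivial type and attain its cotype. Then $X$ has an equivalent stable Fra\"iss\'e norm if and only if it is isomorphic to a Hilbert space.
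\end{wn}

\begin{proof}
If such a norm exists, then $q(X)=2$. So $X$ has cotype~$2$, and Theorem~\ref{main} applies. The converse holds because Hilbert spaces are stable Fra\"iss\'e \cite[Example~2.4]{FLMT}.
\end{proof}

For example, let $1<p,r<\infty$ and $p\ne2$. None of the spaces $L_p$, $L_p(L_r)$, $L_r(L_p)$, nor the Schatten class $S_p$, has a stable Fra\"iss\'e renorming.

\subsection{Contractively complemented copies of $L_p$}

Here neither stability nor nontrivial type is needed. A Euclidean plane lies in every $L_p$, and we show that its norming functionals determine $p$.

\begin{tw}\label{unique}
Let $X$ be a Fra\"iss\'e space and let $1\le p,r<\infty$. If $X$ contains $1$-complemented isometric copies of both $L_p$ and $L_r$, then $p=r$.
\end{tw}

\begin{proof}
For $s\in\{p,r\}$ realize $L_s$ on the circle. Fix contractions $U_s\colon L_s\to X$ and $V_s\colon X\to L_s$ with $V_sU_s=\id$. Let $j_s\colon\ell_2^2\to L_s$ be the isometric embedding that sends $x$ to a fixed positive multiple of the function $\theta\mapsto\langle x,\theta\rangle$.

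For $|x|=1$ the vector $j_sx$ has a unique norming functional $J_s(x)\in L_{s'}$. It is a positive multiple of
$$\theta\mapsto|\langle x,\theta\rangle|^{s-1}\sgn\langle x,\theta\rangle.$$
Uniqueness holds for $s=1$ as well, because $j_1x\ne0$ almost everywhere. Let $Z_s$ be the closed linear span of these functionals.

Choose $g_n\in\Iso(X)$ with $g_nU_pj_p\to U_rj_r$. The contractions $W_n=V_rg_nU_p\colon L_p\to L_r$ satisfy $W_nj_p\to j_r$. Every weak$^*$ cluster point of $W_n^*J_r(x)$ has norm at most $1$ and takes the value $1$ at $j_px$. Hence $W_n^*J_r(x)\to J_p(x)$ in the weak$^*$ topology. For all unit vectors $x_i$ and scalars $t_i$ it follows that
$$\Bigl\|\sum_it_iJ_p(x_i)\Bigr\|_{p'}\le\Bigl\|\sum_it_iJ_r(x_i)\Bigr\|_{r'}.$$
By symmetry equality holds, so $Z_p$ and $Z_r$ are isometric.

It remains to see that $Z_s$ determines $s$. If $s=1$, then $Z_s$ is nonseparable, since distinct functionals $J_1(x)$ are at distance $2$. If $s$ is an even integer, then $Z_s$ consists of the homogeneous polynomials of degree $s-1$, and has dimension $s$.

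In the remaining cases we use the classical formula
$$\int_{-\pi/2}^{\pi/2}\cos^{s-1}\theta\,\cos k\theta\,d\theta
=\frac{\pi\,\Gamma(s)}{2^{s-1}\,\Gamma\bigl(\frac{s+1+k}2\bigr)\,\Gamma\bigl(\frac{s+1-k}2\bigr)}.$$
As $s$ is not an even integer, this is nonzero for every odd $k\ge1$. The closed rotation invariant space $Z_s$ therefore contains all odd harmonics. Since $s'<\infty$, it is the space of all $u\in L_{s'}$ with $u(\theta+\pi)=-u(\theta)$, which is isometric to $L_{s'}$. These spaces are separable and infinite-dimensional, and they are pairwise non-isometric for distinct $s$. Hence $p=r$.
\end{proof}

\end{document}
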